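\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normF}[1]{\lVert#1\rVert_{\textup{F}}}
\newcommand{\normS}[1]{\lVert#1\rVert_{2}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\title{Modes of the normal likelihood for partially observed data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks whether the likelihood of $d$-variate normal data with missing values can keep spurious local maxima when the model is correct and the sample is large. The answer depends on the missingness mechanism. If values are missing at random, we show that $2^{cd^3}$ modes can persist as the sample size diverges, each within a region that traps the EM algorithm. The exponent is optimal in order, since no data set has more than $2^{Cd^3}$ modes. If values are missing completely at random, order $d^2\log n$ complete cases among $n$ observations guarantee with high probability that there is exactly one stationary point and that EM finds it from every starting value. This holds for every true covariance matrix and for arbitrary patterns of the other observations. A bivariate example exhibits a persistent mode at which the correlation has the wrong sign.
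\end{abstract}

\noindent{\it Keywords:} EM algorithm, factor models, missing at random, multimodality, threshold functions.

\section{Introduction}

Multivariate records are often incomplete, and likelihood inference under a normal model is among the standard remedies; see Schafer (1997) and Little and Rubin (2002) for textbook accounts. For nested observation patterns, the likelihood factorizes into regressions and has an explicit maximizer (Anderson, 1957). Otherwise, one usually runs the EM algorithm of Dempster, Laird and Rubin (1977), whose general theory only provides convergence to the set of stationary points (Wu, 1983). It therefore matters whether there is more than one mode.

Murray (1977) gave a small artificial bivariate data set with two modes. Ho\c{s}ten and Sullivant (2010) proved that the bivariate score equations have nine complex solutions, and their computations suggested that the number of real ones is related to whether the data are missing at random. In bivariate seemingly unrelated regressions, multimodality does disappear in large samples from the correct model (Drton and Richardson, 2004). To our knowledge, it has remained open whether the same is true for missing data, and how many modes are possible in dimension $d$.

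We answer both questions. Our contributions are as follows.

\begin{itemize}
\item First, we show that a correct model and missingness at random do not prevent multimodality in any dimension $d\ge2$. A simple design produces $2^{d(d-1)/2}$ modes at a polynomial sample size. A factor model of growing rank raises the number to $2^{cd^3}$, and we prove an upper bound of the same exponential order for arbitrary data.
\item Second, we show that missingness completely at random does prevent it. The result is nonasymptotic, does not depend on the condition number of the covariance matrix, and gives convergence of EM without any assumption on the starting value.
\end{itemize}

Persistent local maxima are known for Gaussian mixtures (Jin et al., 2016). Our model has a single normal component, and the effect is caused by missingness alone. We do not treat restricted covariance models or penalized likelihoods.

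Section~\ref{sec:setup} introduces the model. Section~\ref{sec:MAR} counts modes under missingness at random, and Section~\ref{sec:MCAR} treats missingness completely at random. Section~\ref{sec:example} works out a bivariate illustration. The proofs are collected in the supplementary material.

\section{Setup and notation}\label{sec:setup}

\subsection{Multivariate normal data}

Let $d\ge2$ and $[d]=\{1,\dots,d\}$. The parameter space $\Theta$ consists of all $\theta=(\mu,\Sigma)$ with $\mu\in\R^d$ and $\Sigma$ positive definite. We assume the following.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $X_1,\dots,X_n$ are i.i.d.\ $N(\mu^*,\Sigma^*)$, where $\theta^*=(\mu^*,\Sigma^*)\in\Theta$.
\end{enumerate}

Of the vector $X_t$, only the subvector $X_{t,O_t}$ is recorded, where $O_t\subseteq[d]$ is called its \emph{pattern}. With $p_\theta$ denoting the relevant marginal density, the averaged negative log-likelihood is
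\[
L_n(\theta)=-\frac1n\sum_{t=1}^n\log p_\theta(X_{t,O_t}).
\]
We use the standard device of absorbing the mean into the moment matrix
\[
M=\begin{pmatrix}1&\mu'\\ \mu&\Sigma+\mu\mu'\end{pmatrix},
\]
indexed by $\{0,\dots,d\}$. This identifies $\Theta$ with the convex set of positive definite matrices with $M_{00}=1$. Let $M_S$ be the principal submatrix on $\{0\}\cup S$ and put $z_t=(1,X_{t,O_t}')'$. Up to an additive constant, $2nL_n$ equals
\begin{equation}\label{eq:ell}
\ell(M)=\sum_{t=1}^n\big(\log\det M_{O_t}+z_t'M_{O_t}^{-1}z_t\big).
\end{equation}

A \emph{mode} is a connected component of the set of stationary points which contains a local maximizer of the likelihood. A ridge is thus counted once. Since $\ell$ has a rational gradient, the stationary set is semialgebraic. Any two points of a mode are therefore joined within it by a piecewise smooth path, and $L_n$ is constant on each mode.

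Throughout, $c$ and $C$ denote positive constants which may change from line to line. They are absolute unless stated otherwise.

\subsection{Data generating process}

\subsubsection{Missing data}

We consider the following conditions on the patterns.

\begin{enumerate}[label=(A\arabic*)]\setcounter{enumi}{1}
\item\label{A2} The pairs $(X_t,O_t)$ are i.i.d., and for every $S$ the probability $P(O_t=S\mid X_t=x)$ is a function of $x_S$.
\item\label{A3} $\inf_x P(O_t=[d]\mid X_t=x)>0$.
\item\label{A4} $(O_1,\dots,O_n)$ is independent of $(X_1,\dots,X_n)$.
\end{enumerate}

Assumption~\ref{A2} is missingness at random, which justifies inference based on $L_n$ (Rubin, 1976). Together with it, Assumption~\ref{A3} ensures that $\theta^*$ is identified. Assumption~\ref{A4} is missingness completely at random. Under \ref{A4} we condition on the patterns and regard them as fixed.

\subsubsection{Follow-up designs}

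Under \ref{A1} and \ref{A2}, define the population criterion
\[
K(\theta)=E[L_n(\theta)-L_n(\theta^*)].
\]
Let $X$ be a generic observation with coordinates $X^{(j)}$. Write $D_S(\theta)$ for the Kullback--Leibler divergence $\mathrm{KL}(P^*_S\,\Vert\,P_{\theta,S})$ between the laws of $X_S$ under $\theta^*$ and $\theta$.

Our constructions draw one of several recording schemes at random, independently of $X$. A scheme is of one of two types.

\begin{itemize}
\item \emph{Fixed pattern:} record $X_S$. This contributes $D_S(\theta)$ to $K(\theta)$.
\item \emph{Follow-up:} record $X_S$, and also record $X^{(j)}$ if $\norm{X_S}\le\eta$. By the chain rule, this contributes
\[
D_S(\theta)+P(\norm{X_S}\le\eta)\,D_{j\mid S}(\theta).
\]
Here $D_{j\mid S}$ is the divergence between the two conditional laws of $X^{(j)}$ given $X_S$, averaged under $\theta^*$ given $\norm{X_S}\le\eta$.
\end{itemize}

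Every such design satisfies \ref{A2}, because each decision uses recorded values only. The criterion $K$ is the sum of the contributions, weighted by the probabilities of the schemes.

\section{Multimodality under missingness at random}\label{sec:MAR}

Section~\ref{sec:pairs} presents the phenomenon in its simplest form. Section~\ref{sec:count} determines how far it can go.

\subsection{Pairwise follow-up}\label{sec:pairs}

Suppose a second variable is recorded only when the first is close to its mean. The data then say much about the conditional variance, and hence about the squared correlation. They say little about its sign. This ambiguity can be created for all pairs at once.

\begin{theorem}\label{thm:pairs}
For every $d\ge2$, there are a parameter $\theta^*$, with the eigenvalues of $\Sigma^*$ in $[1/2,3/2]$, and a design satisfying \ref{A1}--\ref{A3} such that the following holds with probability at least $1-Cd^{10}/\sqrt n$. For each of the $2^{d(d-1)/2}$ choices of signs $(\sigma_{ij})_{i<j}$, the likelihood has a mode on which $\operatorname{sign}\Sigma_{ij}=\sigma_{ij}$ for all $i<j$. Moreover, there is a deterministic starting value from which all EM iterates have these signs.
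\end{theorem}

For $d=2$, this shows that missingness at random does not force a unique stationary point in the setting of Ho\c{s}ten and Sullivant (2010), however large the sample is. We have not optimized the power of $d$ in the probability bound.

\subsection{The number of modes}\label{sec:count}

Signs of correlations account for only $2^{O(d^2)}$ modes. To obtain more, we take a factor model with small idiosyncratic variances. The likelihood is then very low wherever the fitted loadings of certain jointly recorded variables become linearly dependent. These barriers form an arrangement of hyperplanes, and we place a mode in each of many cells.

\begin{theorem}\label{thm:many}
Let $k$ be an integer with $2\le k\le d/4$. There are a parameter $\theta^*$, a design satisfying \ref{A1}--\ref{A3} with at most $d^22^k$ patterns, and at least
\[
2^{d^2(k-1)/64}
\]
disjoint deterministic compact subsets of $\Theta$ with the following property. Almost surely, for all large $n$, each of these sets contains a mode. Each also contains a deterministic starting value from which EM never leaves the set.
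\end{theorem}

At most one of the sets contains $\theta^*$, so EM is inconsistent from all the other starting values. The next bound requires no assumption on how the data were generated.

\begin{proposition}\label{prop:upper}
The likelihood of any data set with $s$ distinct patterns has at most
\[
\big(4s(d+1)\big)^{(d+1)(d+2)/2}
\]
modes.
\end{proposition}

Taking $k=\min\{\lfloor\log_2(s/d^2)\rfloor,\lfloor d/4\rfloor\}$ in Theorem~\ref{thm:many} gives the following.

\begin{corollary}\label{cor:order}
Let $d\ge10$ and $d^3\le s\le2^d$. The largest number of modes of a data set with at most $s$ patterns lies between $s^{cd^2}$ and $s^{Cd^2}$. The lower bound is attained, almost surely for all large $n$, by a correctly specified model with data missing at random. In particular, the largest number of modes in dimension $d$ is $2^{\Theta(d^3)}$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:order} determines the order of the exponent, but not its constant. Theorem~\ref{thm:many} is a worst-case result. In contrast to Theorem~\ref{thm:pairs}, it uses an ill-conditioned covariance matrix, and the required sample size is very large.
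\end{remark}

\section{Unimodality under missingness completely at random}\label{sec:MCAR}

We now ask when the output of EM can be trusted. The relevant quantity is
\[
n_*=\min_{t\le n}\#\{u\le n:O_u\supseteq O_t\},
\]
the smallest number of occurrences of a maximal pattern. If there is a complete case, then $n_*$ is the number of complete cases.

\begin{theorem}\label{thm:MCAR}
Suppose that \ref{A1} and \ref{A4} hold, let $\alpha\in(0,1/2)$, and assume
\begin{equation}\label{eq:size}
n_*\ge C_0\big(d^2\log n+\log(1/\alpha)\big)
\end{equation}
for a sufficiently large absolute constant $C_0$. Then, with probability at least $1-\alpha$:
\begin{enumerate}[label=(\roman*)]
\item every stationary point is a global maximizer of the likelihood, and all stationary points have the same marginal law on each observed pattern;
\item if there is a complete case, there is exactly one stationary point, and EM converges to it from every starting value in $\Theta$.
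\end{enumerate}
\end{theorem}

No condition is placed on $\theta^*$. There may be exponentially many non-maximal patterns, and each may occur only once.

The closest earlier results that we know are local. Zwiernik, Uhler and Richards (2017) study linear covariance models with complete data. They show that the log-likelihood is concave on a convex region which, for large enough samples, contains the truth and the maximizer with high probability. Our proof uses a region of this kind, and in addition excludes stationary points outside it. Balakrishnan, Wainwright and Yu (2017) prove convergence of EM for regression with missing covariates when it is started near the truth.

\begin{remark}
Some lower bound on $n_*$ is needed. If a maximal pattern $S$ occurs at most $|S|$ times, then almost surely its observations lie in an affine hyperplane whose normal vector has support $S$. Letting the variance in that direction tend to zero makes the likelihood unbounded. Thus (ii) requires at least $d+1$ complete cases. We do not determine the exact threshold between this bound and \eqref{eq:size}.
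\end{remark}

\section{Bivariate illustration}\label{sec:example}

Two standard normal variables have correlation $\rho=\sqrt{4/5}\approx0.89$. One of them, chosen by a fair coin, is recorded. The other is recorded only if the first ha s absolute value at most $1/3$. For standard normal $Z$, the proportion of complete cases is $\pi=P(|Z|\le1/3)\approx0.26$. We will use the bounds $\pi\le0.266$ and $E[Z^2\mid|Z|\le1/3]\le1/27$.

Let $\theta^-$ be the true parameter with $\rho$ replaced by $-\rho$. Its marginals and conditional variances are correct, so
\[
K(\theta^-)\le\pi\,\frac{(2\rho)^2}{2(1-\rho^2)}\cdot\frac1{27}<0.30\,\pi.
\]
Next, let $\Sigma_{12}=0$. Dropping nonnegative mean terms and minimizing over each variance gives
\[
K(\theta)\ge\frac12\Big((1+\pi)\log\frac{1+\pi/5}{1+\pi}+\pi\log5\Big)
\ge\frac\pi2\Big(\log5-\frac{4(1+\pi)}{5+\pi}\Big)>0.32\,\pi.
\]
The set $\{K\le0.32\,\pi\}$ is compact. Indeed, the marginal terms bound the means and variances, and the conditional terms bound the residual variances from below.

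Lemma~\ref{lem:trap} below and the strong law of large numbers now apply. Almost surely, for all large $n$, the likelihood has a mode with negative correlation. Started at $\theta^-$, EM reports a negative correlation at every iteration, although the model is correct and about a quarter of the cases are complete.

\newpage
\appendix
\begin{center}
\Large Supplementary material for:\\[4pt]
Modes of the normal likelihood for partially observed data
\end{center}

\section{Main proofs}

We write $\normS{\cdot}$ and $\normF{\cdot}$ for the spectral and Frobenius norms, and $\preceq$ for the Loewner order. Put $\phi(x)=(x-1-\log x)/2\ge0$. Recall that
\begin{equation}\label{eq:KL}
D_S(\theta)=\sum_i\phi(x_i)+\tfrac12(\mu-\mu^*)_S'\Sigma_S^{-1}(\mu-\mu^*)_S,
\end{equation}
where the $x_i$ are the eigenvalues of $\Sigma_S^{-1}\Sigma_S^*$. Consequently,
\begin{equation}\label{eq:compare}
D_S(\theta)\le\kappa\quad\Longrightarrow\quad C_\kappa^{-1}\Sigma^*_S\preceq\Sigma_S\preceq C_\kappa\Sigma_S^*,
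\end{equation}
with $C_\kappa$ depending on $\kappa$ only. Also, the sublevel sets of $D_{[d]}$ are compact in $\Theta$.

Theorems~\ref{thm:pairs} and~\ref{thm:many} rest on the following lemma, which is proved in Appendix~\ref{app:trap}.

\begin{lemma}\label{lem:trap}
Let $a<b$ and suppose that $\Omega=\{K\le b\}$ is compact. Let $h_1,\dots,h_m$ be continuous functions on $\Theta$ without zeros in $\Omega$. Suppose that $\theta_1,\dots,\theta_N$ satisfy $K(\theta_\nu)\le a$ and have distinct sign vectors $(\operatorname{sign}h_i(\theta_\nu))_{i\le m}$. Let $\Omega_\nu$ be the part of $\Omega$ with the same sign vector as $\theta_\nu$. If
\begin{equation}\label{eq:event}
\sup_{\theta\in\Omega}|L_n(\theta)-L_n(\theta^*)-K(\theta)|<\frac{b-a}2,
\end{equation}
then each of the disjoint compact sets $\Omega_\nu$ contains a mode, and EM started at $\theta_\nu$ remains in $\Omega_\nu$.
\end{lemma}

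\subsection{Proof of Theorem~\ref{thm:pairs}}

\begin{proof}
With $Z$ standard normal, set
\[
\rho=\frac1{2d},\qquad\eta=\frac\rho{15d},\qquad\pi=P(|Z|\le\eta),\qquad a=\frac{\pi\rho^4}{36d^2},\qquad\varepsilon=\frac a{12}.
\]
For a choice of signs $\sigma$, let $\theta^\sigma$ have mean zero, unit variances and covariances $\rho\sigma_{ij}$. By Gershgorin's theorem, its covariance matrix $\Sigma^\sigma$ has eigenvalues in $[1/2,3/2]$. Let $\theta^*$ correspond to the choice in which all signs are positive.

With probability $\varepsilon$, record everything. Otherwise choose an ordered pair $i\ne j$ uniformly, record $X^{(i)}$, and follow up with $X^{(j)}$ if $|X^{(i)}|\le\eta$. Then
\begin{equation}\label{eq:Kpairs}
K=\varepsilon D_{[d]}+\frac{1-\varepsilon}{d(d-1)}\sum_{i\ne j}\big(D_{\{i\}}+\pi D_{j\mid\{i\}}\big).
\end{equation}

\emph{The candidates.} At $\theta^\sigma$, the univariate marginals and the pairwise conditional variances are correct. Hence
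\[
D_{\{i\}}(\theta^\sigma)=0,\qquad D_{j\mid\{i\}}(\theta^\sigma)\le\frac{(2\rho\eta)^2}{2(1-\rho^2)}\le3\rho^2\eta^2.
\]
For $S=[d]$, the eigenvalues in \eqref{eq:KL} are at least $1/3$ and satisfy
\[
\sum_i(x_i-1)^2\le4\normF{\Sigma^*-\Sigma^\sigma}^2\le4.
\]
Since $\phi(x)\le(x-1)^2/(2x)$, we get $D_{[d]}(\theta^\sigma)\le6$. Therefore $K(\theta^\sigma)\le6\varepsilon+3\pi\rho^2\eta^2\le a$.

\emph{The barriers.} Suppose that $\Sigma_{ij}=0$ and write $v=\Sigma_{jj}$. Under $\theta$, both the marginal variance of $X^{(j)}$ and its conditional variance given $X^{(i)}$ equal $v$. Thus
\[
D_{\{j\}}+\pi D_{j\mid\{i\}}\ge\pi\Big(\phi\Big(\frac1v\Big)+\phi\Big(\frac{1-\rho^2}v\Big)\Big)
\ge\frac\pi2\log\frac{(1-\rho^2/2)^2}{1-\rho^2}\ge\frac{\pi\rho^4}8,
\]
where the second inequality follows by minimizing over $v$. By \eqref{eq:Kpairs}, $K(\theta)\ge\pi\rho^4/(16d^2)>2a$. So the functions $\Sigma_{ij}$ have no zeros in $\Omega=\{K\le2a\}$.

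\emph{Sampling error.} On $\Omega$ we have $D_{[d]}\le24$. Hence $\Omega$ is compact, and $\norm\mu$, $\normS\Sigma$ and $\normS{\Sigma^{-1}}$ are bounded on it by an absolute constant.

By \eqref{eq:ell}, the difference in \eqref{eq:event} is a linear combination of the centered sample means of the entries of $\mathbf 1\{O_t=S\}z_tz_t'$. Here $S$ ranges over singletons, pairs and $[d]$, so there are at most $Cd^2$ such means. Each has expected absolute value at most $\sqrt{3/n}$. On $\Omega$, their coefficients are bounded by $C$, except that the one containing $\log\det M$ is bounded by $Cd$. The supremum in \eqref{eq:event} therefore has expectation at most $Cd^2/\sqrt n$.

Since $a\ge cd^{-8}$, Markov's inequality shows that \eqref{eq:event}, with $b=2a$, fails with probability at most $Cd^{10}/\sqrt n$. Lemma~\ref{lem:trap} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

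Let $p=\lfloor d/(4k)\rfloor$, $r=pk$ and $q=d-2r-1$. Then $d/8\le r\le d/4$ and $q\ge d/4$. Divide $[r]$ into $p$ blocks of length $k$. Let $\mathcal E$ be the set of vectors in $\{0,1\}^r$ whose support lies in a single block. For $\omega\in\mathcal E$ and $\beta=(\beta_0,\dots,\beta_r)'$, define
\[
h_\omega(\beta)=\beta_0-\sum_{i=1}^r\omega_i\beta_i.
\]
The following count is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
There is a finite set $\mathcal B\subset\R^{r+1}$ with $|\mathcal B|\ge2^{r(k-1)/2}$ such that the vectors $(\operatorname{sign}h_\omega(\beta))_{\omega\in\mathcal E}$, $\beta\in\mathcal B$, are distinct and have no zero entries.
\end{lemma}

We will place $q$ loading vectors independently in these cells. A similar device gives lower bounds on the number of point configurations; see Alon (1986).

\begin{proof}[Proof of Theorem~\ref{thm:many}]
\emph{The model.} Let $\delta\in(0,1]$ be chosen later. Name the $d$ variables $F_0,\dots,F_r$, $G_1,\dots,G_r$ and $Y_1,\dots,Y_q$. For $B=(\beta^1,\dots,\beta^q)\in(\R^{r+1})^q$, let $\theta_B$ be the law of
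\[
F\sim N(0,I_{r+1}),\qquad G_i=F_0+F_i+\delta e_i,\qquad Y_j=\langle\beta^j,F\rangle+\delta\tilde e_j,
\]
with independent standard normal errors. The true parameter $\theta^*$ has $\beta^j=\beta^*=(1,0,\dots,0)'$ for every $j$.

For $\omega\in\mathcal E$, put $U_i^\omega=F_i$ if $\omega_i=0$ and $U_i^\omega=G_i$ if $\omega_i=1$. Let $S(\omega,j)$ be the pattern consisting of $U_1^\omega,\dots,U_r^\omega,Y_j$. The factor part of $U_i^\omega$ is $F_i+\omega_iF_0$. So the $r+1$ loading vectors in this pattern are linearly independent exactly when $h_\omega(\beta^j)\ne0$. This holds for $\beta^*$ and for every element of $\mathcal B$.

\emph{The design.} Let $\mathsf F$ index the $F$ variables, let $\mathsf A$ index the $F$ and $G$ variables, and put $\pi=P(\norm F\le\delta)$. With a normalizing constant $w$, use the following schemes.
\begin{itemize}
\item For each $j$, with probability $w$, record $F$ and follow up with $Y_j$ if $\norm F\le\delta$.
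\item Record each of the patterns $\mathsf A$ and $S(\omega,j)$ with probability $w\pi$.
\item Record everything with probability $w\pi\delta^2$.
\end{itemize}
Assumptions~\ref{A2} and~\ref{A3} hold, and there are at most $3+q+qp2^k\le d^22^k$ patterns. Moreover,
\begin{equation}\label{eq:Kmany}
\frac K{w\pi}=\frac q\pi D_{\mathsf F}+\sum_jD_{Y_j\mid\mathsf F}+D_{\mathsf A}+\sum_{\omega,j}D_{S(\omega,j)}+\delta^2D_{[d]}.
\end{equation}

\emph{The candidates.} Let $B\in\mathcal B^q$. At $\theta_B$ we have $D_{\mathsf F}=D_{\mathsf A}=0$ and
\[
D_{Y_j\mid\mathsf F}\le\tfrac12\norm{\beta^j-\beta^*}^2,\qquad
\delta^2D_{[d]}=\tfrac12\sum_j\norm{\beta^j-\beta^*}^2.
\]
The covariance matrices on $S(\omega,j)$ under $\theta_B$ and $\theta^*$ are continuous in $\delta\in[0,1]$. They are nonsingular on this whole interval, including at $\delta=0$. Hence $D_{S(\omega,j)}(\theta_B)$ is bounded in $\delta$. It follows that there is a number $\kappa>0$, independent of $\delta$, such that
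\[
K(\theta_B)\le w\pi\kappa\qquad\text{for all }B\in\mathcal B^q.
\]

\emph{The barriers.} Let $\Omega=\{K\le2w\pi\kappa\}$. Every term in \eqref{eq:Kmany} is at most $2\kappa$ on $\Omega$, and the last term shows that $\Omega$ is compact. For an arbitrary $\theta\in\Theta$, let $\beta^j(\theta)$ be the slope vector in the regression of $Y_j$ on $F$ under $\theta$. We claim that, for small $\delta$, none of the continuous functions $h_\omega(\beta^j(\theta))$ vanishes on $\Omega$.

In proving the claim, constants may depend on $d$, $k$ and $\kappa$, but not on $\delta$ or $\theta$. Let $\theta\in\Omega$, write $\beta=\beta^j(\theta)$, and put $v=\var_\theta(Y_j-\langle\beta,F\rangle)$. Since $\phi(\delta^2/v)\le D_{Y_j\mid\mathsf F}\le2\kappa$, we have $v\le C\delta^2$. Applying \eqref{eq:compare} to $\mathsf A$ gives $\var_\theta(G_i-F_0-F_i)\le C\delta^2$.

Suppose that $h_\omega(\beta)=0$. Then
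\[
W:=Y_j-\sum_{i=1}^r\beta_iU_i^\omega=(Y_j-\langle\beta,F\rangle)-\sum_{i=1}^r\omega_i\beta_i(G_i-F_0-F_i).
\]
The Cauchy--Schwarz inequality yields
\[
\var_\theta(W)\le C\delta^2\Big(1+\sum_{i=1}^r\beta_i^2\Big).
\]
On the other hand, $W$ is a linear combination of the variables in $S(\omega,j)$. The smallest eigenvalue of $\Sigma^*_{S(\omega,j)}$ is bounded away from zero uniformly in $\delta$. By \eqref{eq:compare},
\[
\var_\theta(W)\ge c\Big(1+\sum_{i=1}^r\beta_i^2\Big).
\]
These bounds are incompatible for small $\delta$, which proves the claim.

\emph{Conclusion.} Fix such a $\delta$. The parameters $\theta_B$, $B\in\mathcal B^q$, have distinct sign vectors, and their number is at least
\[
2^{qr(k-1)/2}\ge2^{d^2(k-1)/64}.
\]
By \eqref{eq:ell}, $L_n$ is a linear combination of finitely many sample moments with continuous coefficients. The strong law therefore gives \eqref{eq:event} almost surely for all large $n$, with $a=w\pi\kappa$ and $b=2a$. It remains to apply Lemma~\ref{lem:trap}.
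\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

\begin{proof}
We use the following theorem of Milnor (1964). A real algebraic set in $\R^m$ defined by polynomials of degree at most $\Delta$ has at most $\Delta(2\Delta-1)^{m-1}$ connected components.

Multiply the partial derivatives of \eqref{eq:ell} by $\prod_S(\det M_S)^2$, where the product is over the $s$ distinct patterns. This gives polynomials of degree at most $\Delta=2s(d+1)$ in the free entries of $M$. Add one variable $y$ and the equation $y\det M=1$. The resulting algebraic set lies in dimension $m=(d+1)(d+2)/2$.

Within $\{M:M_{00}=1,\ \det M\ne0\}$, the positive definite matrices form a set which is both open and closed. Hence distinct components of the stationary set correspond to distinct components of this algebraic set. There are at most $(2\Delta)^m$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MCAR}}

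Condition on the patterns. For large $C_0$, \eqref{eq:size} implies that $n\ge d^2$ and that $n$ exceeds any prescribed absolute constant.

Let $M^*$ correspond to $\theta^*$, and let $M^*_{O_t}=T_tT_t'$ be the lower triangular Cholesky factorization with index $0$ placed first. Then $g_t=T_t^{-1}z_t$ has first coordinate $1$. Its other coordinates are standard normal and independent, also across $t$.

For a family $A=(A_t)_{t\le n}$ of square matrices of sizes $|O_t|+1$, write $\norm A^2=\sum_t\normF{A_t}^2$. The next lemma is proved in Appendix~\ref{app:uniform}.

\begin{lemma}\label{lem:uniform}
Assume \eqref{eq:size}. Let the entries of $A_t(x)$ be deterministic polynomials of degree at most $2n(d+1)$ in $x\in\R^m$, where $m\le2(d+1)^2$. With probability at least $1-\alpha/2$, every $A=A(x)$ with
\begin{equation}\label{eq:spread}
\max_t\normS{A_t}\le2\norm A/\sqrt{n_*}
\end{equation}
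satisfies
\[
\sum_t\norm{A_tg_t}^2\ge\tfrac9{10}\norm A^2,\qquad
\Big|\sum_t(g_t'A_tg_t-\tr A_t)\Big|\le\tfrac15\sqrt{n_*}\,\norm A.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:MCAR}]
For a parameter $M$ and a symmetric direction $H$ with $H_{00}=0$, define
\[
R_t=T_t'M_{O_t}^{-1}T_t,\qquad B_t=R_t-I,\qquad
\widetilde H_t=T_t^{-1}H_{O_t}(T_t')^{-1},\qquad A_t=\widetilde H_tR_t.
\]
After multiplication by $\prod_t\det M_{O_t}>0$, the families $B$ and $A$ are polynomial in $(M,H)$ of degree at most $2n(d+1)$. All inequalities in Lemma~\ref{lem:uniform} are homogeneous. With probability at least $1-\alpha$, the lemma therefore applies to both families, and we work on this event.

Loewner inequalities pass to principal submatrices. Hence
\begin{equation}\label{eq:monotone}
O_t\subseteq O_u\quad\Longrightarrow\quad
\normS{B_t}\le\normS{B_u}\quad\text{and}\quad\normS{\widetilde H_t}\le\normS{\widetilde H_u}.
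\end{equation}
Consider the convex set
\[
\mathcal C=\big\{M:\max_t\normS{B_t}\le\tfrac14\big\}
=\big\{M:\tfrac45M^*_{O_t}\preceq M_{O_t}\preceq\tfrac43M^*_{O_t}\text{ for all }t\big\}.
\]

\emph{Outside $\mathcal C$.} Differentiating \eqref{eq:ell} gives
\[
\nabla\ell(M)[H]=\sum_t\big(\tr(R_t\widetilde H_t)-g_t'R_t\widetilde H_tR_tg_t\big).
\]
For $H=M-M^*$ we have $\widetilde H_t=R_t^{-1}-I$, and so
\[
\nabla\ell(M)[M-M^*]=\sum_t\norm{B_tg_t}^2+\sum_t(g_t'B_tg_t-\tr B_t).
\]
By \eqref{eq:monotone} and the definition of $n_*$, we have $\norm B^2\ge n_*\max_t\normS{B_t}^2$. Thus $B$ satisfies \eqref{eq:spread}, and $\norm B>\sqrt{n_*}/4$ outside $\mathcal C$. It follows that
\begin{equation}\label{eq:radial}
\nabla\ell(M)[M-M^*]\ge\norm B\big(\tfrac9{10}\norm B-\tfrac15\sqrt{n_*}\big)>0,\qquad M\notin\mathcal C.
\end{equation}
There is thus no stationary point outside $\mathcal C$. Moreover, $\ell$ decreases along the segment from any $M\notin\mathcal C$ towards $M^*$, until the segment reaches $\mathcal C$.

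\emph{Inside $\mathcal C$.} Here $\frac34I\preceq R_t\preceq\frac54I$. For $O_t\subseteq O_u$, \eqref{eq:monotone} gives $\normS{A_t}\le\frac53\normS{A_u}$. So $A$ satisfies \eqref{eq:spread}, and
\[
\nabla^2\ell(M)[H,H]=\sum_t\big(2(A_tg_t)'R_t(A_tg_t)-\tr A_t^2\big)
\ge\big(\tfrac32\cdot\tfrac9{10}-1\big)\norm A^2.
\]
Hence $\ell$ is convex on $\mathcal C$. It is strictly convex in every direction that changes some $M_{O_t}$. Together with \eqref{eq:radial}, this proves (i).

\emph{Convergence of EM.} Suppose that there is a complete case. Then there are $n_*\ge d+1$ of them, and
\[
V=\sum_{t:O_t=[d]}z_tz_t'
\]
is positive definite almost surely. Let $\lambda\le1\le\Lambda$ be the extreme eigenvalues of $M$. By eigenvalue interlacing,
\[
\ell(M)\ge\lambda_{\min}(V)/\lambda+n(d+1)\log\lambda+\log\Lambda.
\]
So $\ell$ has compact sublevel sets and attains its minimum. By (i), the minimizer is the only stationary point.

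The EM update of $M$ is the average of the conditional expectations of $(1,X_t')'(1,X_t')$ given the recorded values. It dominates $V/n$, so it defines a continuous map from $\Theta$ to itself. This map strictly decreases $\ell$ except at its fixed points, and these are stationary. The iterates stay in a compact sublevel set, and their values of $\ell$ converge. By continuity, every limit point is a fixed point. This proves (ii).
\end{proof}

\section{Persistence of modes: Proof of Lemma~\ref{lem:trap}}\label{app:trap}

\begin{proof}
The signs of the $h_i$ are locally constant near $\Omega$. Thus each $\Omega_\nu$ is compact, and $K=b$ on its boundary. By \eqref{eq:event}, every boundary point $\theta$ satisfies
\[
L_n(\theta)-L_n(\theta^*)>\frac{a+b}2>L_n(\theta_\nu)-L_n(\theta^*).
\]
Consequently, a connected subset of $\{L_n\le L_n(\theta_\nu)\}$ which meets $\Omega_\nu$ is contained in $\Omega_\nu$. The minimum of $L_n$ over $\Omega_\nu$ is attained at an interior point. Since $L_n$ is constant on the mode through this point, the whole mode lies in $\Omega_\nu$.

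Now let $\theta\in\Omega_\nu$ satisfy $L_n(\theta)\le L_n(\theta_\nu)$. Let $Q(\cdot\mid\theta)$ be the expected complete-data log-likelihood computed in the E-step. It is concave in the natural parameter $(\Sigma^{-1}\mu,\Sigma^{-1})$. Hence the set
\[
\mathcal Q=\{\vartheta:Q(\vartheta\mid\theta)\ge Q(\theta\mid\theta)\}
\]
is connected. Jensen's inequality gives the usual EM bound
\[
nL_n(\vartheta)-nL_n(\theta)\le Q(\theta\mid\theta)-Q(\vartheta\mid\theta).
\]
So $L_n\le L_n(\theta_\nu)$ on $\mathcal Q$, and $\mathcal Q$ is a compact subset of $\Omega_\nu$. The next EM iterate therefore exists and lies in $\mathcal Q$. The assertion follows by induction.
\end{proof}

\section{Threshold functions: Proof of Lemma~\ref{lem:count}}\label{app:count}

\begin{proof}
This is the classical counting argument for threshold functions; see Yajima and Ibaraki (1965). Fix $\beta_0=1$. Let $t_k$ be the number of sign vectors without zeros attained by
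\[
\Big(1-\sum_{i\le k}\omega_i\beta_i\Big)_{\omega\in\{0,1\}^k},
\]
so that $t_0=1$.

After a small perturbation, each such sign vector in dimension $k-1$ is realized with $2^{k-1}$ distinct values $1-\sum_{i<k}\omega_i\beta_i$. These values divide the real line into $2^{k-1}+1$ open intervals. Choosing $\beta_k$ in different intervals gives different extensions of the sign vector. Thus $t_k\ge2^{k-1}t_{k-1}$, and $t_k\ge2^{k(k-1)/2}$.

Choosing the coefficients in the $p$ blocks independently gives at least $t_k^p\ge2^{r(k-1)/2}$ sign vectors.
\end{proof}

\section{Uniform concentration: Proof of Lemma~\ref{lem:uniform}}\label{app:uniform}

We need two standard facts.

First, for deterministic matrices $P_t$ and $u>0$,
\begin{equation}\label{eq:HW}
\Big|\sum_t(g_t'P_tg_t-\tr P_t)\Big|\le C\big(\sqrt u\,\norm P+u\max_t\normS{P_t}\big)
\end{equation}
with probability at least $1-4e^{-u}$. Indeed, the constant terms cancel, leaving a linear form and a centered quadratic form in independent standard normal variables. The normal tail bound applies to the former, and the Hanson--Wright inequality (Rudelson and Vershynin, 2013) to the latter.

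Second, $J\ge m$ real polynomials of degree at most $\Delta$ in $m$ variables attain at most $(C\Delta J/m)^m$ sign vectors in $\{-1,0,1\}^J$ (Warren, 1968; Pollack and Roy, 1993).

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
The case $A=0$ is trivial. Let $\mathcal U$ be the set of normalized families $A(x)/\norm{A(x)}$ which satisfy \eqref{eq:spread}.

\emph{A fixed family.} For $A\in\mathcal U$, apply \eqref{eq:HW} with $P_t=A_t$ and with $P_t=A_t'A_t$. In the second case,
\[
\sum_t\tr P_t=1,\qquad\norm P\le\frac2{\sqrt{n_*}},\qquad\max_t\normS{P_t}\le\frac4{n_*}.
\]
Take $u=cn_*$ with $c$ small. With probability at least $1-8e^{-cn_*}$,
\begin{equation}\label{eq:fixed}
\sum_t\norm{A_tg_t}^2\ge\tfrac{19}{20},\qquad
\Big|\sum_t(g_t'A_tg_t-\tr A_t)\Big|\le\tfrac1{10}\sqrt{n_*}.
\end{equation}

\emph{A finite net.} For every entry $f(x)$ of every $A_t(x)$, consider the polynomials
\[
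f(x)\qquad\text{and}\qquad f(x)^2-(j/n^3)^2\norm{A(x)}^2,\quad j=1,\dots,n^3.
\]
Since $d^2\le n$, their number and their degrees are at most $n^C$. They therefore attain at most $\exp(Cd^2\log n)$ sign vectors.

If two values of $x$ give the same sign vector, their normalized entries differ by at most $n^{-3}$. Hence $\mathcal U$ contains a net of cardinality at most $\exp(Cd^2\log n)$ and radius $\tau=(d+1)n^{-5/2}$.

By a chi-squared tail bound, $\sum_t\norm{g_t}^2\le6nd$ with probability at least $1-e^{-n}$. This bound and \eqref{eq:fixed} for all points of the net thus hold except with probability
\[
8\exp(Cd^2\log n-cn_*)+e^{-n}\le\alpha/2,
\]
provided that $C_0$ in \eqref{eq:size} is large enough.

\emph{Approximation.} On this event, replacing $A\in\mathcal U$ by a nearest point of the net changes each sum in \eqref{eq:fixed} by at most $12nd\tau\le24/\sqrt n$. This is at most $1/20$ when $C_0$ is large. The two assertions follow on $\mathcal U$, and then in general by homogeneity.
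\end{proof}

\end{document}
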